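\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\aen{\mathfrak{a}}
\def\gen{\mathfrak{g}}
\def\men{\mathfrak{m}}
\def\nen{\mathfrak{n}}
\def\pen{\mathfrak{p}}
\def\gl{\mathfrak{gl}}
\def\osp{\mathfrak{osp}}
\def\Cc{\mathcal{C}}
\def\Oc{\mathcal{O}}
\def\Tc{\mathcal{T}}
\def\Vc{\mathcal{V}}
\def\on{\operatorname}
\def\ol{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\lra{\longrightarrow}
\def\YD{\on{YD}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\title{The BGG-type resolution of the spin/oscillator module for
$\osp(2m+1|2n)$ via reduction modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

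\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Kapranov and Serganova
that the spin/oscillator module for $\osp(2m+1|2n)$ is resolved by an
explicit complex of parabolic Verma modules. Modulo $2$, the multilinear
part of their complex is a direct sum of augmented chain complexes of
simplices, and this gives exactness. Linearity of the differentials over
$\osp(2m+1|2n)$ then follows from exactness by comparing degrees.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Motivation.}
A finite-dimensional simple module over a semisimple Lie algebra has a
Bernstein--Gelfand--Gelfand (BGG) resolution by parabolic Verma modules
\cite{lepowsky}. For Lie superalgebras such resolutions need not exist
\cite{coulembier}. Kapranov and Serganova \cite{KS} recently constructed
one for the spin/oscillator module $\Lambda^\bullet(L)$, $L=\CC^{m|n}$,
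over $\gen=\osp(2m+1|2n)$. It has the form
\[
\cdots\lra\Vc^{-1}\lra\Vc^0\lra\Lambda^\bullet(L)\lra 0,
\qquad \Vc^{-p}=V_{\Lambda^p(S^2L)\otimes\CC_{-1/2}},
\]
and its differential is given by the Chevalley--Eilenberg formula.

The proof in \cite{KS} is much more involved than the construction. To get
exactness, the complex is localized on the space of quadratic forms, and
forms of rank $\geq 2$, $1$ and $0$ are treated separately. This uses
homology computations of Sam--Snowden \cite{SS} and
J\'ozefiak--Pragacz--Weyman \cite{JPW}, followed by two spectral sequence
arguments. A further computation in Verma modules gives $\gen$-linearity.

\paragraph{The result.}
We reprove this theorem for all $m,n$ and with the same differentials:
Theorems \ref{thm:main}, \ref{thm:exact} and \ref{thm:linear} below are
Theorems 2.5, 2.11 and 2.12 of \cite{KS}. Our proofs of exactness and
linearity rest on the Poincar\'e--Birkhoff--Witt (PBW) theorem and
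Maschke's theorem. No homology computation is taken from the literature.

For $n=0$ the existence of a resolution with these terms is a case of the
classical theory, see \cite{SS}, and for $m=0$ it was proved in
\cite{kapranov}. Kostant homology of oscillator modules was computed by
Cheng, Kwon and Wang \cite{CKW}. Other routes to related resolutions go
through Kostant's theorem \cite{popov} or super duality \cite{CLW}. None
of these results is used here.

\paragraph{The method: reduction modulo 2.}
The differential of \cite{KS} is built from multiplication by
anticommutators $\{x,y\}$ and from brackets between them, in an algebra
where all commutators $[x,y]$ of generators are central. Now
\[
\{x,y\}=2xy-[x,y].
\]
So modulo $2$ the anticommutators become central, their brackets disappear,
and what remains is a Koszul complex with an evident contraction. An odd
determinant is nonzero, so exactness in characteristic $0$ follows.

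Once exactness is known, the image of each differential is, by induction,
a $\gen$-submodule. The generators of the source land in its lowest
degree. Hence they are sent to singular vectors, which means that the
differential is $\gen$-linear.

The complex itself is due to \cite{KS}, where the Schur--Weyl reduction
and the singular vector criterion for linearity are also used. Bases of
matchings for the multilinear part of such enveloping algebras appear in
\cite[\S 2]{SS}. Lifting exactness from a finite field, and finding
singular vectors in the lowest degree of a submodule, are standard devices.
What is new, as far as we know, is the degeneration of this complex modulo
$2$ and the deduction of linearity from exactness.

\paragraph{Tensor categories.}
The exactness proof takes place in representations of symmetric groups.
It therefore also covers the categorical setting of \cite[\S 5]{KS}, as we
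explain in \S\ref{sec:tensor}.

\section{Generalities on tensor powers and Schur functors}\label{sec:gen}

\paragraph{Conventions.}
The ground field is $\CC$. In an associative superalgebra we put
\[
[a,b]=ab-(-1)^{|a||b|}ba,\qquad \{a,b\}=ab+(-1)^{|a||b|}ba.
\]
From here on, multilinear formulas are displayed for even arguments. For
general homogeneous arguments, each term is to be multiplied by the Koszul
sign of the order in which they occur. Symmetric and exterior powers are
taken in the super sense. In particular, $\Lambda^\bullet(L)$ is the
quotient of the tensor algebra $T(L)$ by the relations $\{x,y\}=0$.

\paragraph{Multilinear parts.}
Fix $N\geq0$ and let $R=\CC[S_N]$. For any superspace $L$, the algebra $R$
acts on $L^{\otimes N}$ on the left by permutations with Koszul signs,
commuting with $\gl(L)$. For a right ideal $I\subset R$ we have
\begin{equation}\label{eq:quot}
L^{\otimes N}/I L^{\otimes N}=(R/I)\otimes_R L^{\otimes N}.
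\end{equation}
Let $\CC^N$ be the purely even space with basis $y_1,\dots,y_N$. The
\emph{multilinear part} of a $\gl(N)$-module is its weight space of weight
$(1,\dots,1)$. The multilinear part of $(\CC^N)^{\otimes N}$ is the free
$R$-module on $y_1\otimes\dots\otimes y_N$. Hence any right $R$-module $M$
is the multilinear part of $M\otimes_R(\CC^N)^{\otimes N}$.

\paragraph{Schur functors.}
For a partition $\alpha$ of $N$, let $\Gamma_\alpha$ be the corresponding
simple right $R$-module and put
$\Sigma^\alpha(L)=\Gamma_\alpha\otimes_R L^{\otimes N}$. Let $\YD(m|n)$ be
the set of partitions with $\alpha_{m+1}\leq n$. Let $Q_{-1}(2p)$ be the
set of partitions of $2p$ of the form
$(b_1+1,\dots,b_s+1\,|\,b_1,\dots,b_s)$ in Frobenius notation. We recall
two classical facts.
\begin{itemize}
\item[(A)] For $L=\CC^{m|n}$, the $\gl(L)$-module $\Sigma^\alpha(L)$ is
simple if $\alpha\in\YD(m|n)$ and is zero otherwise \cite{BR,sergeev}. In
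particular, $L^{\otimes N}$ is semisimple.
\item[(B)] For purely even $L$ we have
$\Lambda^p(S^2L)\simeq\bigoplus_{\alpha\in Q_{-1}(2p)}\Sigma^\alpha(L)$,
see \cite[Prop.~2.3.9]{weyman}.
\end{itemize}
The functor $\Lambda^p(S^2L)$ has the form \eqref{eq:quot} with $N=2p$.
Taking multilinear parts in (B) determines the $R$-module $R/I$, so (B)
holds for every superspace $L$. These two facts serve only to decompose the
terms of the resolution and to place them in the category $\Oc$.

\section{The resolution: construction and statements}\label{sec:constr}

\paragraph{The superalgebra and its spin/oscillator module.}
Let $L=\CC^{m|n}$. Give $E=L\oplus L^*$ the supersymmetric form for which
$L$ and $L^*$ are isotropic and $(z,y)=z(y)$ for $z\in L^*$, $y\in L$. The
Clifford superalgebra $\on{Cliff}(E)$ is generated by $E$ with relations
$\{a,b\}=(a,b)$. These imply
\[
[[a,b],c]=2(b,c)a-2(a,c)b,\qquad a,b,c\in E.
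\]
So $\gen=E\oplus[E,E]$ is a Lie superalgebra. This is the standard
realization of $\osp(2m+1|2n)$. Putting $L$ in degree $1$ and $L^*$ in
degree $-1$, we get a $\ZZ$-grading of $\gen$ with positive, zero and
negative parts
\[
\ol\nen=L\oplus\Lambda^2L,\qquad \men=[L,L^*]=\gl(L),\qquad
\nen=L^*\oplus\Lambda^2L^*.
\]
Put $\pen=\men\oplus\nen$ and $\ol\pen=\men\oplus\ol\nen$. Let $\CC_{-1/2}$
be the character $-\frac12\on{str}$ of $\men$.

The \emph{spin/oscillator module} is
$\Lambda^\bullet(L)=\on{Cliff}(E)/\on{Cliff}(E)L^*$, on which $L$ acts by
exterior multiplication. The element $\frac12[y,z]=yz-\frac12(y,z)$ of
$\men$ acts on $L$ by $y'\mapsto(z,y')y$, an operator of supertrace
$(y,z)$. Therefore
\begin{equation}\label{eq:vacuum}
\nen\cdot1=0,\qquad
\CC\cdot1\simeq\CC_{-1/2}\ \text{ as an $\men$-module}.
\end{equation}

\paragraph{Verma modules and the main theorem.}
Let $U=U(\ol\nen)$. Extend a finite-dimensional $\men$-module $A$ to $\pen$
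by letting $\nen$ act by zero, and put $V_A=\on{Ind}_\pen^\gen A$. By PBW,
$V_A=U\otimes A$, with $U$ acting on the first factor and $\men$ acting
diagonally. Let $\Oc$ be the category of finitely generated, locally
$\nen$-finite $\gen$-modules which are direct sums of finite-dimensional
simple $\men$-modules, with the center of $\men$ acting semisimply.

\begin{thm}[Kapranov--Serganova]\label{thm:main}
For all $m,n\geq0$ the module $\Lambda^\bullet(L)$ has a resolution
$\cdots\to\Vc^{-1}\to\Vc^0\to\Lambda^\bullet(L)\to0$ in $\Oc$ with
\[
\Vc^{-p}=V_{\Lambda^p(S^2L)\otimes\CC_{-1/2}}\simeq
\bigoplus_{\alpha\in Q_{-1}(2p)\cap\YD(m|n)}
V_{\Sigma^\alpha(L)\otimes\CC_{-1/2}}.
\]
\end{thm}

\paragraph{The differentials.}
We recall the construction of \cite{KS}. All products are now taken in $U$,
which is the quotient of $T(L)$ by the relations $[[x,y],v]=0$ for
$x,y,v\in L$. The commutators $[x,y]$ generate the supercentral subalgebra
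$Z=S^\bullet(\Lambda^2L)$. By PBW, $U$ is a free $Z$-module on the ordered
monomials in a homogeneous basis of $L$ in which no odd basis vector is
repeated. Since
\begin{equation}\label{eq:key}
\{x,y\}=2xy-[x,y],
\end{equation}
the anticommutators span over $Z$ a submodule $\aen\simeq Z\otimes S^2L$ of
$U$. The Leibniz rule gives $[\{x,y\},v]=2[x,v]y+2[y,v]x$, and then
\begin{equation}\label{eq:bracket}
\begin{split}
[\{x,y\},\{v,w\}]=2\bigl(&[x,v]\{y,w\}+[y,v]\{x,w\}\\
&+[x,w]\{y,v\}+[y,w]\{x,v\}\bigr).
\end{split}
\end{equation}
Thus $\aen$ is a Lie superalgebra over $Z$, acting on $U$ by right
multiplication. Its Chevalley--Eilenberg chain complex over $Z$ has terms
\[
\Cc^{-p}=U\otimes_Z\Lambda^p_Z\,\aen=U\otimes\Lambda^p(S^2L),\qquad p\geq0,
\]
and left $U$-linear differentials $d_p:\Cc^{-p}\to\Cc^{-p+1}$, $p\geq1$,
given by
\begin{equation}\label{eq:d}
\begin{split}
d_p(u\otimes a_1\wedge\dots\wedge a_p)
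={}&\sum_i(-1)^{i-1}ua_i\otimes a_1\wedge\cdots\wh{a_i}\cdots\wedge a_p\\
&+\sum_{i<j}(-1)^{i+j}u\otimes[a_i,a_j]\wedge
a_1\wedge\cdots\wh{a_i}\cdots\wh{a_j}\cdots\wedge a_p.
\end{split}
\end{equation}
Let $d_0:U\to\Lambda^\bullet(L)$ be the map $u\mapsto u\cdot1$. It is the
algebra homomorphism which is the identity on $L$. It kills $\aen$, so
$d_0d_1=0$. We write $\wt\Cc^\bullet(L)$ for the augmented complex, with
$\Lambda^\bullet(L)$ in position $1$.

The word \emph{degree} will always refer to the grading with $\deg L=1$.
The differentials preserve it, and $\Cc^{-p}$ is generated over $U$ by its
component $\Lambda^p(S^2L)$ of degree $2p$.

\begin{thm}\label{thm:exact}
The complex $\wt\Cc^\bullet(L)$ is exact.
\end{thm}

\begin{thm}\label{thm:linear}
Under the identifications $\Vc^{-p}=\Cc^{-p}\otimes\CC_{-1/2}$, all the
maps $d_p$, $p\geq0$, are $\gen$-linear.
\end{thm}

These two statements imply Theorem \ref{thm:main}. Indeed, the
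decomposition of $\Vc^{-p}$ follows from (A) and (B). Each of the modules
$\Vc^{-p}$ and $\Lambda^\bullet(L)$ is finitely generated, and its degree
$N$ component is a quotient of the semisimple $\men$-module
$L^{\otimes N}\otimes\CC_{-1/2}$, on which the center acts by scalars. As
$\nen$ lowers the degree, these modules lie in $\Oc$.

\section{Exactness}\label{sec:exact}

We prove Theorem \ref{thm:exact} in a fixed degree $N$. Let $M^\bullet$ be
the multilinear part of $\wt\Cc^\bullet(\CC^N)$. It is a finite complex of
finite-dimensional vector spaces.

\paragraph{Reduction to the multilinear part.}

\begin{prop}\label{prop:reduction}
$M^\bullet$ is a complex of right $R$-modules. For every superspace $L$,
the degree $N$ part of $\wt\Cc^\bullet(L)$ is
$M^\bullet\otimes_RL^{\otimes N}$.
\end{prop}

\begin{proof}
Let $r=N-2p\geq0$. The degree $N$ part of $\Cc^{-p}$ is a quotient of
$L^{\otimes N}$ via
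\[
x_1\otimes\dots\otimes x_N\ \longmapsto\
x_1\cdots x_r\otimes\{x_{r+1},x_{r+2}\}\wedge\dots\wedge\{x_{N-1},x_N\}.
\]
The relations are the vanishing of triple commutators among the first $r$
factors, symmetry within each of the $p$ pairs, and skew-symmetry between
pairs. Each kind of relation is the image of an element of $R$ independent
of $L$. These elements generate a right ideal $I_p$, and by \eqref{eq:quot}
the quotient is $(R/I_p)\otimes_RL^{\otimes N}$. The same holds for
$\Lambda^N(L)$, with a right ideal $I_{-1}$.

By \eqref{eq:bracket} and \eqref{eq:d}, the map $d_p$ is induced by a
linear combination $\delta_p\in R$ of permutations of the $x_i$, again
independent of $L$. Here $\delta_0=1$. Taking multilinear parts for
$L=\CC^N$, we see that $M^{-p}=R/I_p$, with differential induced by left
multiplication by $\delta_p$. Both assertions follow.
\end{proof}

Since $R$ is semisimple, the functor $-\otimes_RL^{\otimes N}$ is exact. So
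it suffices to prove that $M^\bullet$ is exact. No odd variables occur in
the rest of this section.

\paragraph{A basis of matchings.}
Put $c_{ij}=[y_i,y_j]$ and $a_{ij}=\{y_i,y_j\}$. A \emph{matching} is a set
$G$ of pairwise disjoint edges $ij$, where $1\leq i<j\leq N$. Let
$k_1<\dots<k_r$ be the vertices not covered by $G$. For $H\subseteq G$ put
\[
e(G,H)=y_{k_1}\cdots y_{k_r}\prod_{ij\in G\setminus H}c_{ij}\ \otimes\
\bigwedge_{ij\in H}a_{ij},
\]
with the wedge product in lexicographic order. By PBW, the $e(G,H)$ with
$|H|=p$ form a basis of $M^{-p}$. The last term $M^1$ has basis
$\omega=y_1\wedge\dots\wedge y_N$. Let $M^\bullet_\ZZ$ be the $\ZZ$-span of
these bases.

\begin{lem}\label{lem:mod2}
The differential preserves $M^\bullet_\ZZ$. We have
$d\,e(\emptyset,\emptyset)=\omega$, and for $G\neq\emptyset$
\[
d\,e(G,H)\equiv\sum_{\varepsilon\in H}e(G,H\setminus\{\varepsilon\})
\pmod{2M^\bullet_\ZZ}.
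\]
\end{lem}

\begin{proof}
Any product of $y$'s and $c$'s can be put in PBW order using
$y_jy_i=y_iy_j-c_{ij}$, and this involves only integer coefficients. So
$M^\bullet_\ZZ$ contains every multilinear expression
\[
(\text{product of $y$'s and $c$'s})\otimes(\text{wedge product of $a$'s}).
\]
Let $H\neq\emptyset$ and apply \eqref{eq:d} to $e(G,H)$. The second sum
lies in $2M^\bullet_\ZZ$ because of the factor $2$ in \eqref{eq:bracket}.
In the first sum, the term for an edge $ij\in H$ removes $a_{ij}$ from the
wedge product and multiplies the left factor by $2y_iy_j-c_{ij}$, see
\eqref{eq:key}. Modulo $2$ this term is $e(G,H\setminus\{ij\})$.

For $H=\emptyset$ we have $d_0(c_{ij})=2y_i\wedge y_j$, so
$d\,e(G,\emptyset)=\pm2^{|G|}\omega$, with the sign $+$ when $G=\emptyset$.
\end{proof}

\paragraph{The contraction.}
By the lemma, $M^\bullet_\ZZ/2M^\bullet_\ZZ$ is the direct sum of the
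two-term complex $e(\emptyset,\emptyset)\mapsto\omega$ and, for each
$G\neq\emptyset$, the augmented chain complex of the simplex with vertex
set $G$. We contract each simplex to a vertex. Choose an edge $\gamma_G$ in
each nonempty matching $G$, and define $h:M^i_\ZZ\to M^{i-1}_\ZZ$ by
\[
h\,\omega=e(\emptyset,\emptyset),\qquad
h\,e(G,H)=
\begin{cases}
e(G,H\cup\{\gamma_G\}),&G\neq\emptyset\text{ and }\gamma_G\notin H,\\
0,&\text{otherwise}.
\end{cases}
\]
Then $\Phi=dh+hd$ is congruent to the identity modulo $2$. This is clear on
$\omega$ and on $e(\emptyset,\emptyset)$. On $e(G,H)$ with $\gamma_G\in H$,
only the term $\varepsilon=\gamma_G$ of $hd$ survives. On $e(G,H)$ with
$\gamma_G\notin H$, the terms of $dh$ with $\varepsilon\neq\gamma_G$ cancel
those of $hd$.

So $\det\Phi$ is an odd integer, and $\Phi$ is invertible on $M^\bullet$.
It commutes with $d$. If $dv=0$, then $d\Phi^{-1}v=0$, and therefore
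\[
v=(dh+hd)\Phi^{-1}v=d(h\Phi^{-1}v).
\]
Thus $M^\bullet$ is exact, and Theorem \ref{thm:exact} is proved. \qed

\begin{ex}
For $N=3$ the ranks of $M^{-1}_\ZZ,M^0_\ZZ,M^1_\ZZ$ are $3,4,1$, and
\begin{align*}
d(y_1\otimes a_{23})&=2y_1y_2y_3-y_1c_{23},\\
d(y_2\otimes a_{13})&=2y_1y_2y_3-y_2c_{13}-2y_3c_{12},\\
d(y_3\otimes a_{12})&=2y_1y_2y_3-2y_1c_{23}-2y_2c_{13}-y_3c_{12}.
\end{align*}
Modulo $2$ these are three distinct basis vectors. Their sum is divisible
by $3$, so the complex is not exact modulo $3$: the choice of the prime
matters.
\end{ex}

\section{Linearity over $\gen$}\label{sec:linear}

We now deduce Theorem \ref{thm:linear} from Theorem \ref{thm:exact}. Put
$A_p=\Lambda^p(S^2L)\otimes\CC_{-1/2}$ and place it in degree $2p$. Then
$\Vc^{-p}=U\otimes A_p$ is a graded $\gen$-module concentrated in degrees
$\geq2p$. The module $\Lambda^\bullet(L)$ is graded as well.

We use induction on $p$. By \eqref{eq:vacuum}, the map $d_0$ is the
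$\gen$-homomorphism induced by $\CC_{-1/2}\to\Lambda^\bullet(L)$,
$1\mapsto1$.

Let $p\geq1$ and suppose that $d_{p-1}$ is $\gen$-linear. By exactness,
\[
K:=\on{Im}d_p=\on{Ker}d_{p-1}.
\]
The second description shows that $K$ is a graded $\gen$-submodule of
$\Vc^{-p+1}$. The first shows that $K$ vanishes in degrees $<2p$. Since
$d_p(A_p)\subset K$ has degree $2p$ and $\nen$ lowers the degree, we get
\[
\nen\cdot d_p(A_p)=0.
\]
The map $d_p$ is also $\men$-linear. Indeed, it commutes with the natural
action of $\gl(L)$ by Proposition \ref{prop:reduction}, and its source and
target are twisted by the same character. So $d_p|_{A_p}$ is $\pen$-linear
and extends to a $\gen$-homomorphism $V_{A_p}\to\Vc^{-p+1}$. This extension
equals $d_p$, because both maps are $U$-linear and $A_p$ generates
$V_{A_p}$ over $U$.

This proves Theorem \ref{thm:linear}, and with it Theorem \ref{thm:main}.
\qed

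\begin{rem}
The differentials of $\Cc^\bullet$ have entries of degree $2$ in $U$, so
they vanish after applying $\CC\otimes_U-$. Thus the Kostant homology
formula
$H_p(\ol\nen,\Lambda^\bullet(L))\simeq\Lambda^p(S^2L)\otimes\CC_{-1/2}$,
cf.\ \cite{CKW}, comes out as a corollary.
\end{rem}

\section{Tensor categories}\label{sec:tensor}

Let $\Tc$ be a $\CC$-linear abelian symmetric monoidal category with
countable direct sums, in which $\otimes$ is exact and commutes with these
sums. For an object $L$ of $\Tc$, the generators and relations in the proof
of Proposition \ref{prop:reduction} define a complex $\wt\Cc^\bullet(L)$
whose degree $N$ part is $M^\bullet\otimes_RL^{\otimes N}$.

\begin{prop}
For every object $L$ of $\Tc$, the complex $\wt\Cc^\bullet(L)$ is
contractible as a complex in $\Tc$.
\end{prop}

\begin{proof}
The exact complex $M^\bullet$ is contractible over the semisimple algebra
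$R$. The additive functor $-\otimes_RL^{\otimes N}$ preserves contractions.
\end{proof}

\begin{rem}
In \cite[\S5]{KS} the Lie algebra $\gen$ and its spinor module are defined
in $\Tc$ for any pairing $L_*\otimes L\to\mathbf1$. The argument of
\S\ref{sec:linear} uses only exactness, the grading, property
\eqref{eq:vacuum} and the PBW description of Verma modules. It therefore
applies in that setting too.
\end{rem}

\end{document}
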